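\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
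\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title{A sharp B\'ezout inequality for skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Heegaard splitting $M=H'\cup H$ of genus $g\geq 2$ and $A$ not a root of unity, we bound the dimension of the Kauffman bracket skein module of $M$ by a constant times the product of the degrees of the character varieties of $H$ and $H'$. This implies Belletti's bound $B^{3g-3}$ up to a constant depending on $g$, and can be much smaller. The new bound is optimal up to a constant: the reverse inequality holds after regluing by most members of a fixed finite family of mapping classes. As a consequence it gives the order of magnitude of the dimension for random Heegaard splittings, and that dimension grows exponentially at a deterministic rate.
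\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Witten's finiteness conjecture states that the Kauffman bracket skein module $S(M,\Q(A))$ of a closed oriented $3$-manifold has finite dimension. It was first addressed in \cite{GJS23}, and proofs by two other methods were given in \cite{BD25} and \cite{JR25}. Belletti \cite{Bel26} made it quantitative. Let $R$ be $\Q(A)$, or $\C$ with $A\in\C^*$ not a root of unity. He showed that $\dim S(M,R)\leq B^{3g-3}$, where $B$ counts intersection points in a Heegaard diagram of genus $g\geq2$. In the other direction, isolated characters of $\pi_1(M)$ give lower bounds \cite{DKS25,Det26}, but their number is hard to read from a Heegaard splitting.

We replace $B^{3g-3}$ by a quantity for which there is a matching lower bound. Fix a closed oriented surface $\Sigma$ of genus $g\geq 2$. Embed its $SL_2(\C)$-character variety $X$ in affine space, using the traces of a finite set $\cC$ of simple closed curves. A handlebody $H$ with boundary $\Sigma$ defines a subvariety $X(H)\subset X$ of half the dimension. We write $\delta(H)$ for its degree.

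\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $(\Sigma,\cC)$, such that for all handlebodies $H,H'$ with boundary $\Sigma$ and all $R$,
$$\dim S(H'\cup H,R)\leq C\,\delta(H)\,\delta(H').$$
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there are a finite family $\cS$ of mapping classes of $\Sigma$ and a constant $c>0$ with the following property. For all handlebodies $H,H'$ with boundary $\Sigma$, a proportion at least $1-\varepsilon$ of the $f\in\cS$ satisfy, for all $R$,
$$\dim S(H'\cup fH,R)\geq c\,\delta(H)\,\delta(H').$$
\end{theorem}

Replacing $H$ by $fH$, for a fixed $f$, changes $\delta(H)$ by a bounded factor. The two theorems therefore give, uniformly in $H$, $H'$ and $R$,
$$\max_{f\in\cS}\ \dim S(H'\cup fH,R)\ \asymp\ \delta(H)\,\delta(H').$$
In particular, any upper bound that changes by a bounded factor under each fixed regluing is at least a constant times ours.

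Recall that $B$ is defined from framed trivalent spines of $H$ and $H'$, their meridians $\alpha_e$ and $\alpha'_{e'}$, and a parallel copy $\Gamma_\partial\subset\Sigma$ of the spine of $H$. The numbers $B_{e'}=i(\Gamma_\partial,\alpha'_{e'})+\sum_e i(\alpha_e,\alpha'_{e'})$ are all at most $B$.

\begin{corollary}\label{cor:explicit}
\begin{enumerate}
\item We have $\dim S(M,R)\leq C\prod_{e'}B_{e'}\leq CB^{3g-3}$, with $C$ depending only on $g$. The exponent $3g-3$ cannot be lowered.
\item Fix a handlebody $H_0$ and a finite set of Dehn twists. There is a constant $C$ such that, for twists $T_1,\dots,T_r$ in this set,
$$\dim S(H_0\cup T_1^{m_1}\cdots T_r^{m_r}H_0,R)\leq C^{r+1}\prod_{i=1}^r(1+|m_i|).$$
\end{enumerate}
\end{corollary}

\begin{remark}
The gain over $B^{3g-3}$ can be a full power. For the connected sum of $L(m,1)$ with $g-1$ copies of $S^1\times S^2$, part (2) gives $O(m)$. On the other hand, every genus $g$ diagram of this manifold has $B\geq m$, because its algebraic intersection matrix is non-zero and divisible by $m$.
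\end{remark}

For random Heegaard splittings in the sense of \cite{DT06}, no regluing is needed.

\begin{theorem}\label{thm:random}
Let $\nu$ be a probability measure on the mapping class group $\Mod(\Sigma)$ whose support is finite, contains the identity and generates $\Mod(\Sigma)$ as a semigroup. Let $\varphi_m$ be a product of $m$ independent samples of $\nu$. Fix $H_0$ and put $M_m=H_0\cup\varphi_mH_0$.
\begin{enumerate}
\item For every $\varepsilon>0$ there are $c,C>0$ such that for all large $m$, with probability at least $1-\varepsilon$,
$$c\,\delta(\varphi_mH_0)\leq\dim S(M_m,R)\leq C\,\delta(\varphi_mH_0).$$
\item There is $\lambda>0$, independent of $R$, such that $\frac1m\log\dim S(M_m,R)\to\lambda$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not compute the constants, so for small $B$ the bound of \cite{Bel26} may be numerically better. Theorem \ref{thm:upper} cannot be reversed for every pair, since moving both handlebodies by the same mapping class changes the degrees but not the manifold. We do not know whether $\dim S(H'\cup H,R)$ is always comparable to $\min_f\delta(fH)\delta(fH')$.
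\end{remark}

\begin{remark}
The vacuum operator argument in Lemmas \ref{lem:onesided} and \ref{lem:vacuum} is Belletti's. Measuring a module by its reduction at roots of unity is the idea behind $p$-supports \cite{Kon09,Bit19,Eti25}, and reduction modulo primes is applied to skein modules in \cite{Det26}. The lower bound uses the description of curve operators in \cite{Det16,DS25}, and arguments in the style of Sabbah's theory of $q$-difference systems \cite{Sab93}. It needs no information on the character variety of $M$.
\end{remark}

\section{Definitions and notation}

Put $n=3g-3$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend on choices made once and for all on $\Sigma$, and on $\varepsilon$ and $\nu$ when these are present, but never on $H$, $H'$ or $R$. Terms written $O(1)$ or $o(1)$ may depend on everything except the parameter tending to infinity. The rank of a module over a commutative domain is its dimension after tensoring with the fraction field.

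Let $\cA=S(\Sigma,R)$. The skein module $S(H)$ is a left $\cA$-module and $S(H')$ is a right $\cA$-module, both generated by the empty link $\emptyset$. Statements made for one side hold for the other by symmetry. We use the following known facts.

\smallskip
\noindent\emph{Gluing.} We have $S(H'\cup H)=S(H')\otimes_{\cA}S(H)$ \cite{McL06}. The skein module of a thickened surface, and so of a handlebody, is free over $\Z[A^{\pm1}]$, with the multicurves as a basis.

\smallskip
\noindent\emph{The value $A=-1$.} The complex skein modules of $\Sigma$ and $H$ at $A=-1$ are the coordinate rings $\C[X]$ and $\C[X(H)]$, a curve $\gamma$ corresponding to $-\tr\gamma$ \cite{Bul97,PS00,CM12}. These varieties are irreducible, of dimensions $2n$ and $n$.

\smallskip
\noindent\emph{Leading terms.} On a punctured surface with an ideal triangulation, the multicurves $\gamma_a$ are indexed by their vectors $a$ of intersection numbers with the edges. These vectors form a finitely generated monoid $\cN$. Order $\cN$ by the sum $|a|$ of the entries, and then lexicographically. By \cite{AF17,FKL19},
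\begin{equation}\label{eq:lead}
\gamma_a\gamma_{a'}=A^j\gamma_{a+a'}+\text{lower terms},\qquad\text{for some }j\in\Z.
\end{equation}
We fix a triangulation of $\Sigma$ minus a point, and let $\cA_N\subset\cA$ be the span of the $\gamma_a$ with $|a|\leq N$. Then $\cA_N\cA_{N'}\subset\cA_{N+N'}$, and $\cA$ is finitely generated.

\smallskip
\noindent\emph{Roots of unity.} Let $\zeta$ have order $2\ell$, with $\ell$ odd. Threading the monic Chebyshev polynomial $T_\ell$ along link components defines a linear map $\Fr$ from the skein module at $-1$ to the skein module at $\zeta$. It is natural under embeddings, and for a thickened surface it is an algebra map into the center \cite{BW16}. For surfaces and handlebodies these are identities in free $\Z[\zeta]$-modules, so they hold over any field. The action of $\Fr(a)$ on $S(H)$ at $\zeta$ depends only on $a\emptyset$. Thus $S(H)$ at $\zeta$ is a module over $S(H)$ at $-1$.

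\smallskip
\noindent\emph{B\'ezout's inequality.} Define the degree of an affine algebraic set as the sum of the degrees of its irreducible components. Then $\deg(Y\cap Y')\leq\deg Y\deg Y'$, and linear projections do not increase the degree \cite{Hei83}.

\begin{definition}
Let $Y$ be an irreducible complex variety of dimension $n$, and let $f_1,\dots,f_n\in\C(Y)$. The \emph{bracket} $[f_1,\dots,f_n]_Y$ is the degree of $\C(Y)$ over $\C(f_1,\dots,f_n)$ if the $f_i$ are algebraically independent, and is $0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:bracket}
Fix $f_2,\dots,f_n$ and put $\|h\|=[h,f_2,\dots,f_n]_Y$.
\begin{enumerate}
\item Both $\|hh'\|$ and $\|h+h'\|$ are at most $\|h\|+\|h'\|$, and $\|h^m\|=|m|\,\|h\|$. If $p$ is a complex polynomial of degree $m$, then $\|p(h)\|=m\|h\|$.
\item If $h$ is a root of a non-zero polynomial with coefficients $a_i\in\C(Y)$, then $\|h\|\leq\sum_i\|a_i\|$.
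\item The largest bracket on $X(H)$ of $n$ traces of curves in $\cC$ lies between $c\,\delta(H)$ and $\delta(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f_2,\dots,f_n$ are dependent, then $\|\cdot\|=0$. Otherwise $\C(Y)$ is a function field in one variable over $\C(f_2,\dots,f_n)$, and $\|h\|$ is the degree of the polar divisor of $h$. This gives (1), and (2) follows from Gauss's lemma and the product formula. For (3), B\'ezout's inequality gives the upper bound. The lower bound follows from (1), since $\delta(H)$ is the bracket of $n$ generic linear forms.
\end{proof}

It follows that changing $\cC$, or replacing $H$ by $fH$ for a fixed $f$, changes $\delta(H)$ by a bounded factor.

\section{Proof of the upper bound}

The main step is to bound the growth of $S(H)$ by $\delta(H)$. We do this at a root of unity.

\begin{lemma}\label{lem:frobenius}
Let $\zeta$ be an element of order $2\ell$ in a field $\F$, with $\ell$ odd. Let $\cO$ and $V$ be the skein modules of $H$ over $\F$ at $-1$ and at $\zeta$. Then $\cO$ is a domain, and $V$ is a finitely generated torsion-free $\cO$-module of rank $\ell^n$.
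\end{lemma}
\begin{proof}
View $H$ as a thickened sphere with $g+1$ punctures, and filter $\cO$ and $V$ by $|a|$. An ideal triangulation has $n$ edges, so $\dim\cO_N=\dim V_N$ is asymptotic to a constant times $N^n$. By \eqref{eq:lead}, $\cO$ is a domain and the leading term of $\Fr(\gamma_a)\gamma_{a'}$ is a unit times $\gamma_{\ell a+a'}$. So $V$ is torsion-free.

Every element of $\cN$ has the form $\ell a+a'$ with $a'$ in a finite set. By induction on the order, there is a finite dimensional $F\subset V$ with
$$V_N\subset\cO_{N/\ell}F\subset V_{N+O(1)}.$$
Let $\rho$ be the rank of $V$. Choosing a maximal independent family in $F$ and clearing denominators gives
\begin{equation}\label{eq:rank}
\rho\dim\cO_m\leq\dim\cO_mF\leq\rho\dim\cO_{m+O(1)}.
\end{equation}
Comparing the two displays gives $\rho=\ell^n$.
\end{proof}

The proof of \eqref{eq:rank} applies to any exhaustive algebra filtration of $\cO$, and to any finite dimensional $F$ that generates $V$.

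\begin{proposition}\label{prop:growth}
For every finite dimensional $F\subset S(H,R)$,
$$\dim\cA_NF\leq(C\,\delta(H)+o(1))N^n.$$
\end{proposition}
\begin{proof}
It is enough to treat $F=R\emptyset$. Work first over $\C[A^{\pm1}]$, and let $J$ be the kernel of the map $S(\Sigma\setminus\mathrm{pt})\to S(H)$. By \eqref{eq:lead}, the leading exponents of the elements of $J$ form an ideal of the monoid $\cN$. This ideal is generated by the leading exponents of finitely many elements of $J$. Let $h(A)$ be the product of their leading coefficients.

After inverting $h$, the multicurves with exponents outside the ideal form a basis of $S(H)$, and those with $|a|\leq N$ span $\cA_N\emptyset$. So, for all $N$ at once, $\dim\cA_N\emptyset$ takes its generic value at every $A$ with $h(A)\neq0$. It is no larger at the other values of $A$, because $S(H)$ is free. We may therefore assume that $A$ has order $2\ell$ for some large odd $\ell$.

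As in Lemma \ref{lem:frobenius}, there is a finite dimensional $F'$ such that $\cA_N\emptyset$ lies in the span of the $\Fr(\gamma_a)F'$ with $|a|\leq N/\ell$. By \eqref{eq:lead}, at $A=-1$ the multicurve $\gamma_a$ is a polynomial of degree at most $C|a|$ in the coordinates of $X$. Apply \eqref{eq:rank} to the filtration of $\C[X(H)]$ by degree:
$$\dim\cA_N\emptyset\leq\ell^n\dim\C[X(H)]_{\leq CN/\ell+O(1)}=(\delta(H)+o(1))\frac{(CN)^n}{n!}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:onesided}
For a fixed handlebody $H_0$, we have $\dim S(H'\cup H_0,R)\leq C\,\delta(H')$.
\end{lemma}
\begin{proof}
Let $\phi_{\bc}$ be the basis of $S(H_0)$ given by admissible colorings of a spine. At least $cN^n$ colorings have all colors at most $N$. For these, \cite[Lemma 3.6]{Bel26} provides elements $V_{N,\bc}\in\cA$ such that $V_{N,\bc}\phi_{\bc'}$ is $\emptyset$ if $\bc'=\bc$ and is $0$ otherwise. The element $V_{N,\bc}$ is the product of a polynomial of degree $2N$ in each meridian with a copy of $\phi_{\bc}$ pushed into $\Sigma$. So it lies in $\cA_{CN}$.

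Let $a_1,\dots,a_d\in\cA$ have independent images in $S(H'\cup H_0)$. Pairing with the $\phi_{\bc'}$ shows that the elements $\emptyset a_iV_{N,\bc}\in S(H')$ are independent. Proposition \ref{prop:growth} now gives $d\leq C\delta(H')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $M=H'\cup(\Sigma\times[0,1])\cup H$ and fix a disk $D\subset\Sigma$. The two sets
$$H_0=\overline{\Sigma\setminus D}\times[0,1],\qquad H_1=H'\cup(D\times[0,1])\cup H$$
form a Heegaard splitting of $M$ of genus $2g$, and $H_0$ does not depend on $H$ or $H'$. By Lemma \ref{lem:onesided} in genus $2g$, it suffices to prove $\delta(H_1)\leq C\delta(H)\delta(H')$.

Let $\Rep(H)\subset\Rep(\Sigma)\subset SL_2(\C)^{2g}$ be the representation varieties, embedded using fixed generators of $\pi_1(\Sigma)$. An irreducible representation is determined up to conjugacy by its character. So $\Rep(H)$ is an irreducible component of the preimage of $X(H)$ under the fixed map $\Rep(\Sigma)\to X$. B\'ezout's inequality, applied to the graph of this map, gives $\deg\Rep(H)\leq C\delta(H)$.

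The variety $P=\Rep(H)\times\Rep(H')$ thus has dimension $6g$ and degree at most $C\delta(H)\delta(H')$. Since $\pi_1(H_1)=\pi_1(H)*\pi_1(H')$, we have $\C[X(H_1)]\subset\C[P]$, and the coordinates of $X(H_1)$ are fixed polynomials in the matrix entries. As $\dim X(H_1)=6g-3$, three of the entries are algebraically independent over $\C(X(H_1))$. Hence
$$N^3\dim\C[X(H_1)]_{\leq N}\leq\dim\C[P]_{\leq CN}.$$
Letting $N\to\infty$ gives $\delta(H_1)\leq C\deg P$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary \ref{cor:explicit}]
(1) Up to diffeomorphism there are finitely many possibilities for $H$ together with the $\alpha_e$ and $\Gamma_\partial$. So we may regard these as fixed. The $\alpha_e$ and finitely many closed curves running along $\Gamma_\partial$ fill $\Sigma$. By compactness of the space of projective measured laminations, $i(\gamma,\alpha'_{e'})\leq CB_{e'}$ for $\gamma\in\cC$. A product of at most $N$ curves of $\cC$ is therefore, in $S(H')$ at $A=-1$, a combination of colored spines whose colors are at most $CNB_{e'}$. Counting these gives $\delta(H')\leq C\prod B_{e'}$.

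(2) Let $T$ be the twist about $\gamma$. For $Q\in SL_2$ we have $Q^m=S_{m-1}(\tr Q)Q-S_{m-2}(\tr Q)$, where the $S_j$ are the Chebyshev polynomials of the second kind. So for $\beta\in\cC$, the function $\tr T^{-m}\beta$ is a fixed polynomial in $S_{-m-1}(\tr\gamma)$, $S_{-m-2}(\tr\gamma)$ and the coordinates of $X$. Expand a bracket of $n$ such functions using Lemma \ref{lem:bracket}. A bracket containing $\tr\gamma$ twice vanishes, so $\delta(T^mH)\leq C(1+|m|)\delta(H)$. Iterate this and apply Theorem \ref{thm:upper}.
\end{proof}

\section{Twisting along a pants decomposition}\label{sec:twist}

In this section we bound the dimension from below when the gluing map contains a high power of a multitwist. We begin with two lemmas on $q$-commuting operators. The first is a version of the vacuum argument.

\begin{lemma}\label{lem:vacuum}
Let $u_1,\dots,u_r,x_1,\dots,x_r$ be invertible operators on a vector space $\cM$. Suppose that $u_ix_i=q_ix_iu_i$ with $q_i$ not a root of unity, and that all other pairs commute. If a subspace $E$ has image of dimension $d$ in $\cM/\sum_i(u_i-1)\cM$, then the span of the $u^ax^bE$ with $a,b\in\{0,\dots,N\}^r$ has dimension at least $d(N+1)^r$.
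\end{lemma}
\begin{proof}
Let $\pi_b(v)$ be the class of $x^{-b}v$ in the quotient. Then $\pi_b(u_iv)=q_i^{b_i}\pi_b(v)$. By interpolation there are polynomials $p_b(u)$, of degree at most $N$ in each variable, such that $\pi_{b'}(p_b(u)x^bv)$ is the class of $v$ if $b'=b$ and is $0$ otherwise.
\end{proof}

We also use Hilbert polynomials. Take two finite families $z,z'$ of invertible operators, any two of which commute up to a scalar, and a finite dimensional subspace $F$. Let $h(i,j)$ be the dimension of the span of the $z^az'^bF$, with the entries of $a$ in $[-i,i]$ and those of $b$ in $[-j,j]$. This is the Hilbert function of a finitely generated bigraded module over a quantum affine space. By passing to leading monomials, it is a polynomial for $i$ and $j$ large.

\begin{lemma}\label{lem:onevariable}
Let $K$ be a field of characteristic $0$ and let $q\in K^*$ not be a root of unity. Let $x,u,s$ be invertible operators on a $K$-vector space $\cM$, with
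$$ux=qxu,\qquad s^2=1,\qquad sxs=x^{-1},\qquad sus=u^{-1}.$$
Let $m\geq1$ and $y=ux^{-m}$. If the ranks $r_x$ and $r_y$ of $\cM$ over $K[x^{\pm1}]$ and $K[y^{\pm1}]$ are finite, then
$$\dim\cM/\big((u-1)\cM+(s-1)\cM\big)\geq\tfrac12\big((m-4)r_x-9r_y\big).$$
\end{lemma}
\begin{proof}
\emph{Step 1: ranks.} Let $z,z'$ be two of $x,y,u$ whose ranks are finite, and let $F$ contain maximal independent families for both. For fixed $j$, the function $h(i,j)$ is eventually linear in $i$ with slope $2r_z$, and symmetrically. Hence
\begin{equation}\label{eq:affine}
h(i,j)=2r_zi+2r_{z'}j+\text{constant}\qquad\text{for $i,j$ large.}
\end{equation}
For the pair $(x,y)$ this shows $r_u\leq mr_x+r_y<\infty$. For the pair $(u,y)$, since $x^m=y^{-1}u$, it shows
\begin{equation}\label{eq:ru}
r_u\geq mr_x-r_y.
\end{equation}
Now divide $\cM$ by its $K[u^{\pm1}]$-torsion, which is stable under $x$ and $s$. This preserves $r_u$ and does not increase $r_x$ or $r_y$. So it suffices to bound the dimension for the torsion-free quotient from below by $\frac12(r_u-4r_x-8r_y)$.

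Choose an $s$-stable $F$ as above for the pair $(x,u)$. By \eqref{eq:affine}, the $\langle x,u\rangle$-module generated by $F$ has finite codimension in the one generated by any larger finite dimensional subspace. There are no non-zero finite dimensional modules, so $F$ generates $\cM$.

\emph{Step 2: the fiber at $u=1$.} The modules $\cM_i=\sum_{|a|\leq i}x^aK[u^{\pm1}]F$ are free of rank $r_u$ and exhaust $\cM$. If $p(u)\neq0$ kills $\cM_1/\cM_0$, then $p(q^iu)p(q^{-i}u)$ kills $\cM_{i+1}/\cM_i$. This polynomial is non-zero at $u=1$ for large $i$. Hence $\Phi=\cM/(u-1)\cM$ has dimension $r_u$. It remains to show $|\tr(s|\Phi)|\leq4r_x+8r_y$.

Fix a large $j$, and then a much larger $i$. Let $E$ be the span of the $x^au^bF$ with $|a|\leq i$ and $|b|\leq j$, and let $E'=E+uE$. As the range of powers of $u$ is lengthened one step at a time, the increments in dimension are non-increasing and eventually equal to $r_u$. By \eqref{eq:affine}, two consecutive increments starting from $E$ add up to $2r_u$. So $\dim E'-\dim E=r_u$.

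The cokernel of the injection $1-u:E\to E'$ therefore has dimension $r_u$. It surjects onto $\Phi$, so it is isomorphic to $\Phi$. The involution $s$ preserves $E$, the involution $us$ preserves $E'$, and $us(1-u)=-(1-u)s$. Thus
$$\tr(s|\Phi)=\tr(us|E')+\tr(s|E).$$

\emph{Step 3: the traces.} Both terms have the form $\tr(\tau|E_i)$. Here $\tau$ is an involution with $\tau x\tau=\kappa x^{-1}$ for a scalar $\kappa$, and $E_i=\sum_{|a|\leq i}x^aF_*$ for a $\tau$-stable finite dimensional $F_*$ that does not depend on $i$.

Over $\overline K$, every eigenspace of $x$ has dimension at most $r_y$, because powers of $y$ move it to distinct eigenspaces. So the two maps $x\pm\kappa x^{-1}:E_i\to E_{i+1}$ have kernels of dimension at most $2r_y$. For large $i$ their cokernels have dimension at most $2r_y+2r_x$. One map commutes with $\tau$ and the other anticommutes with it, so
$$|\tr(\tau|E_{i+1})\mp\tr(\tau|E_i)|\leq2r_x+4r_y$$
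for both signs. Hence $|\tr(\tau|E_i)|\leq2r_x+4r_y$, as required.
\end{proof}

Fix a pants decomposition $\cP=\{\alpha_1,\dots,\alpha_n\}$ of $\Sigma$ by non-separating curves. Its dual graph $\Gamma$ has no bridges and no loops. Put $\cZ=R[\alpha_1,\dots,\alpha_n]\subset\cA$. Let $\Lambda\subset\Z^n$ be the lattice of vectors with even sum at each vertex of $\Gamma$. Let
$$L=R(z_1,\dots,z_n),\qquad x_e=z_e^2,\qquad\D=\bigoplus_{b\in\Lambda}y^bL,$$
with $y^by^{b'}=y^{b+b'}$ and $z_ey^b=A^{b_e}y^bz_e$. A \emph{binomial} is an element $A^jz^\mu-1$ with $j\in\Z$ and $0\neq\mu\in\Z^n$. We call $\mu$ its \emph{exponent}. In a product of binomials we allow a monomial factor.

\begin{proposition}\label{prop:operators}
There is a homomorphism $\iota:\cA\to\D$ with the following properties.
\begin{enumerate}
\item We have $\iota(\alpha_e)=-x_e-x_e^{-1}$. The coefficients of the image of a multicurve lie in $\Z[A^{\pm1},z^{\pm1}]$ with the binomials inverted, and do not depend on $R$.
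\item Let $\theta_e$ be the Dehn twist about $\alpha_e$, in a suitable direction. If $\iota(a)=\sum y^bF_b$, then $\iota(\theta_e^{-1}a)=\sum y^bF_b\,(-1)^{b_e}A^{b_e^2}x_e^{b_e}$.
\item For each $b\in\Lambda$ there is a product of binomials $f_b$ such that $y^bf_b$ is a right $\Z[A^{\pm1},z^{\pm1}]$-combination of images of multicurves. The exponents occurring in the $f_b$ lie in a finite set. The same holds for left combinations.
\item The maps $\cA\otimes_{\cZ}L\to\D$ and $L\otimes_{\cZ}\cA\to\D$ are bijective.
\item The Galois group of $L/\Frac\cZ$, which consists of the substitutions $z_e\mapsto\pm z_e^{\pm1}$, acts on $\D$ by algebra automorphisms fixing $\iota(\cA)$. We have $\sigma(y^b)\in y^{\sigma b}L^*$, where $\sigma b$ is obtained by negating $b_e$ whenever $\sigma$ inverts $x_e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\phi_{\bc}$ be the basis of colored spines of the handlebody in which the $\alpha_e$ bound disks. Let $z_e$ multiply $\phi_{\bc}$ by $A^{\bc_e+1}$, and let $y^b\phi_{\bc}=\phi_{\bc+b}$. The action of a curve on $\phi_{\bc}$ is computed by the fusion rules of \cite{MV94}. See \cite[Section 2]{Det16} for the computation in an arbitrary pants decomposition, and \cite[Section 2]{DS25} for the resulting homomorphism.

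Each matrix coefficient is a finite sum of products of fusion, half-twist, triangle and bigon coefficients. Each of these is a signed monomial in $A$ and $z$, times a ratio of equally many quantum integers. Up to additive constants, the arguments of the quantum integers are colors $\bc_e$, or half-sums $(\bc_e+\bc_{e'}\pm\bc_{e''})/2$ at a vertex. So each local coefficient is a ratio of products of binomials. For $\bc$ far from the walls of the admissible cone, a curve thus acts by an element of $\D$. This element is unique, since $A$ is not a root of unity. This defines $\iota$ and gives (1). Part (2) holds because the twist multiplies $\phi_{\bc}$ by $(-1)^{\bc_e}A^{\bc_e(\bc_e+2)}$.

(3) Take a curve running along an embedded cycle of $\Gamma$. Its non-zero coefficients $F_b$ are those with $b_e=\pm1$ on the cycle and $b_e=0$ elsewhere, and each is a single product of local coefficients. Apply (2) to all subsets of the edges of the cycle. The resulting linear system is a tensor product of $2\times2$ systems of determinant $\pm A(x_e-x_e^{-1})$. Solving it isolates each $y^bF_b$, which proves (3) for these $b$. They generate $\Lambda$ as a monoid, since $\Gamma$ has no bridges. Finally, an element $y^bf_b$ normalizes the ring of Laurent polynomials, so a product of such elements is again a combination of the required form.

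(4) Surjectivity follows from (3). For injectivity, filter $\cA$ by the total intersection number with $\cP$. The multicurves with a given intersection vector $I\in\Lambda$ are parametrized by their Dehn--Thurston twist coordinates. If $I_e>0$, let $\tau_e$ be the fractional twist that raises the $e$-th coordinate by one. Modulo lower terms, right and left multiplication by $\alpha_e$ are
$$A^{I_e}\tau_e+A^{-I_e}\tau_e^{-1}\qquad\text{and}\qquad A^{-I_e}\tau_e+A^{I_e}\tau_e^{-1},$$
up to inverting $\tau_e$; see \cite[proof of Lemma 3.3]{BD25}. If $I_e=0$, both add a copy of $\alpha_e$. After tensoring with $L$, the graded piece of $I$ therefore splits into lines indexed by the $b$ with $|b_e|=I_e$ for all $e$. On the line $b$, left multiplication by $\alpha_e$ is the scalar
$$\chi_b(\alpha_e)=-A^{2b_e}x_e-A^{-2b_e}x_e^{-1}.$$
The characters $\chi_b$ are distinct, and each occurs once in $\cA\otimes_{\cZ}L$ and once in $\D$. So the surjection is injective.

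(5) By (4) we can set $\sigma(\iota(a)f)=\iota(a)\sigma(f)$. The line $y^bL$ is the eigenspace of $\chi_b$, and $\sigma\chi_b=\chi_{\sigma b}$. So $\sigma(y^b)\in y^{\sigma b}L^*$. It follows that $\sigma(fd)=\sigma(f)\sigma(d)$ for $f\in L$ and $d\in\D$. The same identity holds for $f\in\iota(\cA)$, and these elements together generate $\D$.
\end{proof}

\begin{lemma}\label{lem:localgrowth}
Fix a product of binomials $\fd$. Let $F\subset S(H')$ be finite dimensional. In $S(H')\otimes_{\cA}\D$, the span of the $F\fd^{-1}x^ay^b$ with $a,b\in[-N,N]^n$ has dimension at most $(C\delta(H')+o(1))N^n$.
\end{lemma}
\begin{proof}
Choose independent $b_1,\dots,b_n\in\Lambda$ in one open chamber cut out by the hyperplanes $\mu^\perp$, where $\mu$ runs over the exponents in Proposition \ref{prop:operators}(3). Right multiplication by $y^b$ is bijective, so we may translate the range of $b$. We may thus assume that $b=b_0+\sum k_ib_i$, with $0\leq k_i\leq CN$ and $b_0$ in a fixed set of coset representatives.

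Multiply the corresponding elements $y^{b_i}f_{b_i}$. This gives $y^bh_b\in\iota(\cA_{CN})\Pi_{CN}$, where $\Pi_N$ denotes the Laurent polynomials in $z$ of degree at most $N$, and $h_b$ is a product of shifts of the $f_{b_i}$. Along the partial sums of $b$, each linear form $\mu$ is strictly monotone. So a given binomial $A^jz^\mu-1$ is produced at most $C$ times, and only for $|j|\leq CN$. Consequently there is a single non-zero $\fd_N\in\Pi_{CN}$ that is divisible by $h_b\cdot y^{-b}\fd y^b$ for all these $b$.

Right multiplication by $\fd_N$ is injective, and it sends our span into $F\cA_{CN}\Pi_{CN}$. Since $z_e^4+\alpha_ez_e^2+1=0$, this space lies in the sum of the $4^n$ spaces $F\cA_{CN}z^a$ with $a\in\{0,1,2,3\}^n$, after enlarging $C$. Apply Proposition \ref{prop:growth}.
\end{proof}

Let $r(H)$ be the rank of $S(H)$ over $\cZ$, which is finite by Proposition \ref{prop:growth}. Put $\theta=\theta_1\cdots\theta_n$.

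\begin{theorem}\label{thm:twist}
For all $H$, $H'$ and $m\geq1$,
$$\dim S(H'\cup\theta^mH,R)\geq(m/2)^n\,r(H)\,r(H')-Cm^{n-1}\delta(H)\delta(H').$$
\end{theorem}
\begin{proof}
Put $W=S(H')$, $V=S(H)$ and $\Delta=\delta(H)\delta(H')$.

\emph{Step 1: a group action.} By Proposition \ref{prop:operators}(4),
$$(W\otimes_{\cA}\D)\otimes_L(\D\otimes_{\cA}V)=W\otimes_{\cZ}V\otimes_{\cZ}L.$$
Let $b\in\Lambda$ act on this space by $b\cdot(w\otimes v)=wy^{-b}\otimes y^bv$. This operator does not change if $y^b$ is multiplied by an element of $L^*$. So, by Proposition \ref{prop:operators}(5), the Galois element $\sigma$ conjugates the action of $b$ to that of $\sigma b$. The invariants of the sign changes $z_e\mapsto-z_e$ form the space
$$\cM=W\otimes_{\cZ}V\otimes_{\cZ}R(x),$$
of dimension $r(H)r(H')$ over $R(x)$. It carries a semilinear action of $G=\Lambda\rtimes\langle s_1,\dots,s_n\rangle$, where $s_e$ inverts $x_e$.

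Let $Y_e$ be the action of twice the $e$-th unit vector, and let $\T$ be the quantum torus generated by the $x_e^{\pm1}$ and $Y_e^{\pm1}$. Write $\T_N$ for the span of its monomials with exponents in $[-N,N]$. We now twist the action of $\Lambda$:
$$b*v=b\cdot(\omega_b^mv),\qquad\omega_b=\prod_e(-1)^{b_e}A^{b_e^2}x_e^{b_e}.$$
With the same $s_e$, this is again an action of $G$. All coinvariants below are taken for the twisted action. Twice the $e$-th unit vector now acts by a scalar multiple $u_e$ of $x_e^{2m}Y_e$.

\emph{Step 2: a map from the skein module.} Let $U\subset\cM$ be the image of $W\otimes V$. Let $a$ be one of finitely many generators of $\cA$, and write $\iota(a)=\sum y^bF_b$. Interpolation in the eigenvalues $\chi_b$ gives $y^bF_b\in\cZ\,\iota(a)R[x^{\pm1}]\fd^{-1}$ for a fixed product of binomials $\fd$. Replacing $\fd$ by its norm, we may take $\fd\in\cZ$. Define
$$\cM'=\sum_{b\in\Lambda}b\cdot\big(R[x^{\pm1}]U\big)\ \subset\ \cM''=\sum_{b\in\Lambda}b\cdot\big(\fd^{-1}R[x^{\pm1}]U\big).$$
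Both are stable under $\T$ and $G$. For $w\in W$ and $v\in V$, the elements $v_b=wy^bF_b\otimes v$ lie in $\cM''$. By Proposition \ref{prop:operators}(2),
$$wa\otimes v-w\otimes\theta^{-m}(a)v=\sum_b(v_b-b*v_b).$$
The left-hand sides span the relations defining $S(H'\cup\theta^mH)$. So we obtain a linear map from this skein module to $\cM''_G$, whose image is the image of $U$.

This is also the image of $\cM'$. Indeed, in the coinvariants an element of $\cM'$ is equivalent to one of $R[x^{\pm1}]U$, and averaging over the $s_e$ takes it into $\cZ U=U$. Therefore
\begin{equation}\label{eq:difference}
\dim S(H'\cup\theta^mH)\geq\dim\cM''_G-\dim(\cM''/\cM')_G.
\end{equation}

\emph{Step 3: growth.} We claim that for finite dimensional $F\subset\cM''$,
\begin{equation}\label{eq:growthM}
\dim\T_NF\leq(C\Delta+o(1))N^n.
\end{equation}
Let $W^\natural=\sum_bW\fd^{-1}R[x^{\pm1}]y^b$ and $V^\natural=\sum_by^bR[x^{\pm1}]V$. Then $F$ lies in the image of $F'\otimes F''$ for some finite dimensional $F'\subset W^\natural$ and $F''\subset V^\natural$. Let $E\subset W^\natural\otimes_RV^\natural$ be the span of the $F'y^{-2b}\otimes x^ay^{2b}F''$ with $a,b\in[-N,N]^n$. Its image contains $\T_NF$.

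Apply Lemma \ref{lem:vacuum} to $E$. For the first operators take $x_e\otimes x_e^{-1}$, which become the identity in the tensor product over $L$. For the second take the shifts by twice the unit vectors on $W^\natural$ alone. By Lemma \ref{lem:localgrowth} on both sides, $(N+1)^n\dim\T_NF\leq(C\Delta+o(1))N^{2n}$. This proves the claim.

\emph{Step 4: the error term.} Let $F\subset\cM''/\cM'$ have dimension $d$ and inject into the coinvariants. Form $h(i,j)$ for $F$ and the two families $(x_e)$ and $(Y_e)$. By \eqref{eq:growthM}, this polynomial has degree at most $n$, and its degree $n$ part $p$ is bounded by $C\Delta$ on $[0,1]^2$. So the coefficients of $p$ are at most $C\Delta$ in absolute value.

The module $\cM''/\cM'$ is torsion over $R[x^{\pm1}]$, so $h(i,j)=O(i^{n-1})$ for fixed $j$. Hence $p$ has no $i^n$ term. Lemma \ref{lem:vacuum} for the pairs $(u_e,x_e)$ gives $d(N+1)^n\leq h((2m+1)N,N)$. Thus $d\leq p(2m+1,1)$, and
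\begin{equation}\label{eq:error}
\dim(\cM''/\cM')_G\leq Cm^{n-1}\Delta.
\end{equation}

\emph{Step 5: the main term.} Let $G_j\subset G$ be the normal subgroup generated by $s_1,\dots,s_j$ and the $b\in\Lambda$ supported on $\{1,\dots,j\}$. The operators $x_e,Y_e$ with $e>j$ act on $\cM''_{G_j}$. Let $r_j$ be the rank of $\cM''_{G_j}$ over the Laurent polynomials in $x_{j+1},\dots,x_n$. Let $r'_j$ be its rank over those in $Y_{j+1},x_{j+2},\dots,x_n$. Then $r_0=r(H)r(H')$ and $r_n=\dim\cM''_G$.

Let $F\subset\cM''$ be spanned by lifts of $d$ elements that are independent over one of these two rings. Let $E$ be the span of their multiples by the monomials of that ring with exponents in $[0,N]$. Apply Lemma \ref{lem:vacuum} to $E$ and the pairs $(u_e,x_e)$ with $e\leq j$. The span it produces is covered by $(2m+1)^j$ translates of $\T_NF$ by monomials. So \eqref{eq:growthM} gives
\begin{equation}\label{eq:rj}
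r_j,\ r'_j\leq Cm^j\Delta.
\end{equation}

The group $G_j/G_{j-1}$ is infinite dihedral. It is generated by $s_j$ and by an element $u$, represented by a vector $b$ whose last non-zero entry is $b_j=\beta\in\{1,2\}$. Apply Lemma \ref{lem:onevariable} over $K=R(x_{j+1},\dots,x_n)$ to $K\otimes\cM''_{G_{j-1}}$, with the operators $x_j,u,s_j$ and the integer $m\beta$. Here $r_x=r_{j-1}$.

For $y=ux_j^{-m\beta}$, the square $y^2$ is a scalar multiple of $Y_j^\beta$. This is because $2b$ differs from $2\beta$ times the $j$-th unit vector by an element of $G_{j-1}$. So $r_y\leq r'_{j-1}$. The lemma and \eqref{eq:rj} give
$$r_j\geq(m/2)\,r_{j-1}-Cm^{j-1}\Delta.$$
By induction, $r_n\geq(m/2)^nr_0-Cm^{n-1}\Delta$. Combine this with \eqref{eq:difference} and \eqref{eq:error}.
\end{proof}

\section{Proof of the lower bound}

To use Theorem \ref{thm:twist}, we must move each handlebody to a position where $r(H)$ is comparable to $\delta(H)$. We first turn this into a question about varieties. Put
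$$d(H)=[\tr\alpha_1,\dots,\tr\alpha_n]_{X(H)}.$$

\begin{lemma}\label{lem:rankdegree}
For every $R$, we have $r(H)\geq d(H)$.
\end{lemma}
\begin{proof}
We may assume $d(H)>0$. Since $S(H)$ is free over $\Z[A^{\pm1}]$, elements that are independent over the $\alpha_e$ modulo the maximal ideal of a discrete valuation ring lift to independent elements. If $A$ is transcendental, reduce modulo $A+1$. There the rank is $d(H)$.

Suppose that $A$ is algebraic. By generic freeness, the skein module $\cO$ of $H$ at $-1$, over a field $\F$ of large characteristic, has rank $d(H)$ over $\F[\alpha_1,\dots,\alpha_n]$. The equation $v-u=1$ has finitely many solutions in $S$-units of a number field \cite[Chapter 5]{BG06}. So infinitely many primes of $\Q(A)$ divide some $A^k+1$ with $k$ odd. We can therefore choose a prime, with residue field $\F$ of large characteristic, modulo which $A$ has order $2\ell$ with $\ell$ odd.

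By Lemma \ref{lem:frobenius}, the reduction of $S(H)$ has rank $\ell^nd(H)$ over the ring $\F[T_\ell(\alpha_1),\dots,T_\ell(\alpha_n)]$. Since $\F[\alpha_1,\dots,\alpha_n]$ has rank $\ell^n$ over this ring, the reduction has rank $d(H)$ over $\F[\alpha_1,\dots,\alpha_n]$.
\end{proof}

\begin{lemma}\label{lem:lagrangian}
Let $Y$ be an irreducible variety of dimension $n$. Let $\xi_e,t_e$, for $1\leq e\leq n$, be non-zero rational functions with $\sum_e d\log\xi_e\wedge d\log t_e=0$ on $Y$. For a choice $S$ of $n$ of these $2n$ functions, write $[S]$ for their bracket. Call $S$ \emph{split} if it contains exactly one of $\xi_e,t_e$ for each $e$. Then
$$\max_S[S]\leq C\max_{S\text{ split}}[S],$$
with $C$ depending only on $n$.
\end{lemma}
\begin{proof}
Shrink $Y$ so that it is smooth and the functions are regular and invertible. Let $\mu_S$ be the pullback of Haar measure on $(\C^*)^n$ by the functions in $S$. Normalize it so that the set $\Omega_{S,T}\subset Y$, where these functions satisfy $|\log|\cdot||\leq T$, has measure $[S]T^n$.

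Every Lagrangian subspace of $\C^{2n}$ has a non-zero split Pl\"ucker coordinate. By compactness of the Lagrangian Grassmannian, we get a pointwise inequality $\mu_S\leq C\sum_{S'\text{ split}}\mu_{S'}$.

Choose $S=\{w_1,\dots,w_n\}$ with $p=[S]$ maximal, and assume $p>0$. Let $w$ be one of the other functions. The map $(w_1,\dots,w_n,w)$ has some degree $k$ onto a hypersurface $\{P=0\}$, with $P$ irreducible. The number $k\deg_{w_i}P$ is the bracket obtained from $S$ by replacing $w_i$ with $w$, so it is at most $p$. Let $P_0$ be the leading coefficient of $P$ in $w$. By Jensen's formula, the sum of $\log^+|w|$ over a generic fiber of $(w_1,\dots,w_n)$ is $k$ times the mean of $\log|P/P_0|$ on the circle $|w|=1$.

Average over the torus $\log|w_i|=\eta_i$. The averages of $\log|P|$ and $\log|P_0|$ are Ronkin functions. They are convex in $\eta$, with $i$-th partial derivative in $[0,\deg_{w_i}P]$ \cite{PR04}. So the average of the sum is at most $p\sum|\eta_i|+O(1)$. The same holds for $1/w$. Hence the $\mu_S$-mean of $|\log|w||$ on $\Omega_{S,T}$ is at most $2nT+O(1)$.

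For large $T$, Markov's inequality now shows that on at least half of $\Omega_{S,T}$ all $2n$ functions satisfy $|\log|\cdot||\leq5n^2T$. Thus
$$\tfrac12\,pT^n\leq C\sum_{S'\text{ split}}[S'](5n^2T)^n.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:pants}
There are pants decompositions $\cP=\{\alpha_e\}$ and $\cQ=\{\beta_e\}$ by non-separating curves with the following properties.
\begin{enumerate}
\item If the $\beta_e$ span $H_1(H;\Q)$, their traces are algebraically independent on $X(H)$.
\item The $2n$ traces of the $\alpha_e$ and $\beta_e$ are algebraically independent on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Start from the planar theta graph and replace a vertex by a triangle $g-2$ times. Let $\cQ$ be the meridians of the resulting graph. Number the complementary regions $0,\dots,g$ in order of appearance. The curves of $\cQ$ span a Lagrangian sublattice of $H_1(\Sigma)$. It has a basis $a_1,\dots,a_g$ such that, with $a_0=0$, the edge between regions $i$ and $j$ has $[\beta_e]=\pm(a_i-a_j)$.

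Given $v:H_1(H)\to\mathfrak{sl}_2$, send each free generator $\gamma$ of $\pi_1(H)$ to $\exp(tv(\gamma))$. Then
$$\tr\beta_e=2+\tfrac12t^2\tr\big((v(a_i)-v(a_j))^2\big)+O(t^3).$$
By hypothesis the $v(a_i)$, for $i\geq1$, are arbitrary points of $\mathfrak{sl}_2\cong\C^3$. Up to a scalar, the quadratic terms are the three squared distances among the first three points, and the squared distances from each later point to three earlier ones. These are algebraically independent, and hence so are the traces.

(2) For $j=1,\dots,n$ in turn, replace $\beta_j$ by a non-separating curve $\alpha_j$ that meets it twice in the four-holed sphere around it. This is possible because the four boundary curves are non-separating, so at most one of the three ways of pairing them gives separating curves. Then $\alpha_j$ is disjoint from $\beta_e$ for $e>j$.

The commutator of $\alpha_j$ and $\beta_j$ is $A^2-A^{-2}$ times the difference of two distinct curves. Consider the Poisson bracket on $\C[X]$ obtained by dividing commutators by $A+1$. The matrix $\{\alpha_j,\beta_e\}$ is triangular with non-zero diagonal, and each of the two families Poisson commutes. So the $2n$ differentials are independent.
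\end{proof}

From now on, $\cP$ is the decomposition of Lemma \ref{lem:pants}.

\begin{proposition}\label{prop:moving}
For every $\varepsilon>0$ there are a finite family $\mathcal F\subset\Mod(\Sigma)$ and $c>0$ such that, for every $H$, a proportion at least $1-\varepsilon$ of the $f\in\mathcal F$ satisfy $d(fH)\geq c\,\delta(H)$.
\end{proposition}
\begin{proof}
\emph{Step 1: homology.} Choose a prime $p$ and one lift to $\Mod(\Sigma)$ of each element of $Sp_{2g}(\F_p)$. For any $H$, a proportion $\prod_{i=1}^g(1+p^{-i})^{-1}$ of these lifts move the kernel of $H_1(\Sigma;\F_p)\to H_1(H;\F_p)$ to a complement of the span of $\cQ$. This proportion tends to $1$ with $p$, and each lift changes $\delta$ by a bounded factor. By Lemma \ref{lem:pants}(1), we may therefore assume that the $\tr\beta_e$ are algebraically independent on $Y=X(H)$.

We will follow these lifts by the twists $\theta^k=\prod\theta_e^{k_e}$ about the curves of $\cQ$, with $k\in\{1,\dots,K\}^n$. Until the last sentence of the proof, the constants do not depend on $K$.

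\emph{Step 2: coordinates.} Apply Proposition \ref{prop:operators} to $\cQ$ and set $A=-1$. This gives a map $\C[X]\to\C(z)[\Lambda]$. It is a Poisson map for the bracket in which $\{z_e,y^b\}$ is a fixed non-zero multiple of $b_ez_ey^b$. By part (3) of that proposition, it becomes surjective after extending scalars from $\C(\beta_1,\dots,\beta_n)$ to $\C(z)$.

Let $X_\eta$ be the generic fiber of the map $X\to\C^n$ given by the $\beta_e$. Then $\Spec\C(z)[\Lambda]\to X_\eta$ is a closed immersion followed by an \'etale cover of degree $4^n$. Both sides are irreducible of dimension $n$, so this map is finite, unramified and surjective. The generic point of $Y$ lies in $X_\eta$. Choose a point above it, and let $\widehat Y$ be its closure in the complex torus with coordinates $z,y^b$. The map $\widehat Y\dashrightarrow Y$ has degree at most $4^n$.

The ideal of $Y$ is closed under the Poisson bracket. Indeed, it is the reduction of the annihilator $J$ of $\emptyset$. Since $S(H)$ has no $(A+1)$-torsion, $(aa'-a'a)/(A+1)\in J$ for $a,a'\in J$. So $\widehat Y$ is coisotropic of dimension $n$, hence Lagrangian.

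Put $\xi_e=x_e^2$, and let $t_e$ be $y^b$ for $b$ twice the $e$-th unit vector. Then $\sum d\log\xi_e\wedge d\log t_e=0$ on $\widehat Y$, and the $\xi_e$ are algebraically independent on $\widehat Y$. By Proposition \ref{prop:operators}(2), replacing $H$ by $\theta^kH$ replaces $\widehat Y$ by its image $\widehat Y_k$ under an automorphism of the torus. This automorphism fixes $z$ and replaces $t_e$ by $\tau_e=t_e\xi_e^{k_e}$. We compute all brackets on $\widehat Y\cong\widehat Y_k$.

\emph{Step 3: upper estimates.} Let $\fm>0$ be the largest bracket of $n$ functions among the $\xi_e^K$ and $t_e$. By Lemma \ref{lem:bracket}(1), brackets of functions among the $\xi_e$ and $\tau_e$ are at most $C\fm$. They are at most $C\fm/K$ if at least one entry is a $\xi_e$. Every trace function is a fixed element of $\C(z)[\Lambda]$, and $z_e^4=\xi_e$, $(y^b)^2=t^b$. So Lemma \ref{lem:bracket} gives
\begin{equation}\label{eq:deltam}
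\delta(\theta^kH)\leq C\fm.
\end{equation}

\emph{Step 4: most twists have a large bracket.} Let $\fm_j$ be the largest of the brackets $[\tau_1,\dots,\tau_j,w_{j+1},\dots,w_n]$ with $w_e\in\{\xi_e^K,t_e\}$. Lemma \ref{lem:lagrangian}, applied to the $\xi_e^K$ and $t_e$, gives $\fm_0\geq c\fm$.

Fix $k_1,\dots,k_{j-1}$ with $\fm_{j-1}>0$, and a bracket realizing $\fm_{j-1}$. Let $\|\cdot\|$ denote this bracket as a function of its $j$-th entry, so that $\fm_{j-1}=\max(\|t_j\|,K\|\xi_j\|)$. Let $0<\eta\leq1/2$. Suppose that $\|t_j\xi_j^a\|\leq\eta\fm_{j-1}$ for two values $a\neq a'$ in $\{1,\dots,K\}$. Then
$$|a-a'|\,\|\xi_j\|\leq2\eta\fm_{j-1},\qquad\|t_j\|\leq\eta\fm_{j-1}+K\|\xi_j\|.$$
These force $|a-a'|\leq4\eta K$. So $\fm_j\geq\eta\fm_{j-1}$ for all but $4\eta K+1$ values of $k_j$. Take $\eta$ small in terms of $\varepsilon$, and $K\geq1/\eta$. Outside a proportion $5n\eta$ of the vectors $k$, we get
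\begin{equation}\label{eq:tau}
[\tau_1,\dots,\tau_n]\geq c\fm.
\end{equation}

\emph{Step 5: passing to $\cP$.} Let $p_e\in\C(z)[\Lambda]$ be the trace of $\alpha_e$. By Lemma \ref{lem:pants}(2), each $t_e$ satisfies a fixed polynomial equation with coefficients in $\C[\xi,p]$, whose leading coefficient is a non-zero element of $\C(z)[\Lambda]$. Take the norm of the product of these leading coefficients down to $\C(\xi)[t^{\pm1}]$. If one of them vanishes on $\widehat Y_k$, then a fixed non-zero Laurent polynomial $\Psi(\xi,\tau)$ vanishes on $\widehat Y$.

The $\xi_e$ are independent on $\widehat Y$. So $\Psi(\xi,\cdot)$ is non-zero over $\C(\widehat Y)$, and the $K$ possible values of each $\tau_e$ are distinct. By the Schwartz--Zippel lemma, the vanishing occurs for at most a proportion $C/K$ of the vectors $k$.

For the other $k$, apply Lemma \ref{lem:bracket}(2) to each entry of $[\tau_1,\dots,\tau_n]$. Every resulting bracket either has all its entries among the $p_e$, or contains some $\xi_e$ and is at most $C\fm/K$ by Step 3. Hence
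$$[\tau_1,\dots,\tau_n]\leq C\,d(\theta^kH)+C\fm/K.$$
Fix $K$ large. By \eqref{eq:deltam} and \eqref{eq:tau}, we have $d(\theta^kH)\geq c\fm\geq c\,\delta(\theta^kH)$ outside a proportion of the $k$ that is as small as we wish. Finally $\delta(\theta^kH)\geq c\,\delta(H)$, since $k$ now ranges over a fixed finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $\mathcal F$ from Proposition \ref{prop:moving} for $\varepsilon/2$, and let $\theta$ be the multitwist about $\cP$. For a proportion at least $1-\varepsilon$ of the pairs $(f,f')\in\mathcal F^2$, Lemma \ref{lem:rankdegree} gives
$$r(fH)\,r(f'H')\geq c\,\delta(H)\delta(H').$$
We also have $\delta(fH)\delta(f'H')\leq C\delta(H)\delta(H')$. By Theorem \ref{thm:twist},
$$\dim S(f'H'\cup\theta^mfH,R)\geq(cm^n-Cm^{n-1})\,\delta(H)\delta(H').$$
Fix $m$ so that the first factor is positive, and take $\cS=(f'^{-1}\theta^mf)_{f,f'\in\mathcal F}$.
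\end{proof}

This also finishes the proof of Corollary \ref{cor:explicit}. Choose $H$ with $d(H)>0$. For large $m$ the skein module of $H\cup\theta^mH$ has dimension at least $cm^{3g-3}$, while this splitting has a diagram with $B=O(m)$.

\section{The case of random Heegaard splittings}

For a mapping class $\varphi$, put
$$\|\varphi\|=\sup_H\frac{\delta(\varphi H)}{\delta(H)}.$$
This quantity is finite, submultiplicative and at least $1/\delta(H_0)$. By Kingman's subadditive ergodic theorem \cite{Kin68}, $\frac1m\log\|\varphi_m\|$ converges almost surely to a constant $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:random}]
Theorem \ref{thm:upper} gives $\dim S(M_m,R)\leq C\delta(\varphi_mH_0)\leq C\|\varphi_m\|$. We show that $\dim S(M_m,R)\geq c\|\varphi_m\|$ with probability at least $1-3\varepsilon$. This proves (1) and the convergence in (2).

Take $\cS$ from Theorem \ref{thm:lower}. There are $r$ and $\eta>0$ such that $\nu^{*r}$ dominates $\eta$ times the uniform measure on $\cS$. So a block of $r$ steps can be sampled by first marking it with probability $\eta$, a marked block being uniform in $\cS$. Choose $J$ so that, with probability at least $1-\varepsilon$, the first $J$ blocks and the last $J$ blocks each include a marked one.

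Condition on the marks, and on all steps outside one marked block at each end. Then
$$\varphi_m=\beta'f'\psi f\beta,$$
where $f,f'$ are independent and uniform in $\cS$, and $\beta,\beta'$ belong to a fixed finite set. In particular $\|\psi\|\geq c\|\varphi_m\|$.

Choose $H$ with $\delta(\psi H)\geq\frac12\|\psi\|\delta(H)$, and put $H'=(\beta'f'\psi)^{-1}H_0$. The manifolds $\beta'^{-1}H_0\cup f'\psi H$ and $H'\cup H$ are diffeomorphic. With probability at least $1-\varepsilon$ over $f'$, Theorems \ref{thm:lower} and \ref{thm:upper} give
$$c\|\psi\|\,\delta(H)\leq\dim S(H'\cup H,R)\leq C\delta(H')\delta(H).$$
So $\delta(H')\geq c\|\psi\|$. Now $M_m=H'\cup f\beta H_0$, and $H'$ does not depend on $f$. With probability at least $1-\varepsilon$ over $f$, Theorem \ref{thm:lower} gives
$$\dim S(M_m,R)\geq c\,\delta(H')\geq c\|\varphi_m\|.$$

It remains to prove $\lambda>0$. Let $v_H\in\bigwedge^gH_1(\Sigma;\Z)$ generate the top exterior power of the kernel of $H_1(\Sigma)\to H_1(H)$. Fix curves forming a symplectic basis of $H_1(\Sigma)$. Up to sign, each non-zero coordinate of $v_H$ is the index $k$ in $H_1(H)$ of the subgroup generated by $g$ of these curves. There are exactly $2^{g-1}k$ diagonal characters of $\pi_1(H)$ with prescribed generic traces on these $g$ curves. They form the intersection of $X(H)$ with a variety of bounded degree. B\'ezout's inequality therefore gives $\delta(H)\geq c|v_H|$.

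The vector $v_{H_0}$ lies in the primitive part of $\bigwedge^gH_1(\Sigma;\mathbb R)$. The group $Sp_{2g}(\Z)$ acts on this space strongly irreducibly, with determinant one and unbounded image. By Furstenberg's theorem \cite{Fur63}, $\frac1m\log|\varphi_mv_{H_0}|$ converges in probability to a positive constant. This constant is at most $\lambda$.
\end{proof}

\end{document}
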